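\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\na}{\nabla}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\ph}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The value $\chi=1$ is critical for dispersal in the parabolic chemotaxis system with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite-mass solutions of
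\[
\begin{cases}
u_t=\Delta u-\chi\na\cdot(\frac uv\na v)\\
\tau v_t=\Delta v-v+u
\end{cases}
\]
in $\Rn$ and show that $\chi=1$ is the exact threshold for their dispersal, for all $n\ge1$, all $\tau>0$ and every mass. For $\chi\le1$ we construct global entropy solutions. If $\chi<1$, each of them approaches the heat kernel with the reduced diffusivity $1-\chi$. If $\chi=1$, each of them spreads at the anomalous rate $t^{1/4}$, and its large-scale limits solve a fourth-order equation. For $\chi>1$ the underlying estimate fails for every solution, and stationary aggregates exist.

The proof combines an exact entropy identity with Nash's entropy--moment argument.
\end{abstract}

\section{Introduction}

Cells that secrete a chemical and move up its gradient may gather or drift apart, and a basic task in the analysis of chemotaxis is to decide which of the two happens. If the response of the cells obeys the Weber--Fechner law, the model of Keller and Segel \cite{KS,KStrav} reads
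\begin{equation}\label{eq:CT}
u_t=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big),\qquad \tau v_t=\Delta v-v+u,\qquad (u,v)|_{t=0}=(u_0,v_0),
\end{equation}
with constants $\chi,\tau>0$. Multiples of solutions are again solutions. Hence there is no critical mass, and the search for thresholds concerns $\chi$.

Most of the literature treats bounded domains and $\tau=1$. In the plane, global existence for $\chi\le1$ goes back to \cite{NSY,Biler}. Lankeit \cite{Lankeit} asked whether $\chi=1$ is critical, and showed that it is not critical for boundedness. In higher dimensions, solutions are global and bounded for $\chi<\sqrt{2/n}$ \cite{Wk,Fujie} and slightly beyond \cite{Le}. Weak solutions exist for $\chi<\sqrt{(n+2)/(3n-4)}$ \cite{Wk}, and generalized ones in larger ranges \cite{LW}. Less is known about large times. Winkler and Yokota \cite{WY} obtain convergence to the constant state for $\chi<\sqrt{2/n}$ in sufficiently small domains.

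In a bounded domain the outcome depends on the size of the domain. We therefore pose \eqref{eq:CT} in $\Rn$, for a population of finite mass. For constant sensitivity, decaying solutions behave like the ordinary heat kernel \cite{NSU}, because taxis becomes negligible as the signal fades. In \eqref{eq:CT} it never does: there is no small-data regime, and $v$ has no positive lower bound. We know of no earlier description of the large time behaviour in this setting.

We shall see that for this question $\chi=1$ is critical after all. We assume that
\begin{equation}\label{eq:data}
0\le u_0\in C^0\cap L^\infty,\quad \int u_0=1,\quad \int|x|^2u_0<\infty,\qquad 0<v_0\in C^1\cap L^1,\quad \frac{\na v_0}{v_0}\in L^\infty .
\end{equation}
By homogeneity, the normalization of the mass is no restriction. Spatial integrals are over $\Rn$. We write $\Gamma_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$ and $\Gamma_0=\delta_0$. The Kantorovich distance is $W(f,g)=\sup\{\int\eta\,(f-g);\ \operatorname{Lip}\eta\le1\}$. Finally, we set
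\[
\D_0=\int\frac{(u-v)^2}v+\int\frac{|\na v|^4}{v^3},\qquad \E(t)=\int_1^t\D_0 .
\]
Weak and entropy solutions are introduced in Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\tau>0$ and $\chi\in(0,1]$, and assume \eqref{eq:data}. Then \eqref{eq:CT} has a global entropy solution. For every entropy solution there is $C>0$ such that
\begin{equation}\label{eq:W}
W\big(u(t),\Gamma_{(1-\chi)t}\big)\le Ct^{1/4}\qquad\text{and}\qquad \E(t)\le C\ln t\qquad\text{for all }t\ge4,
\end{equation}
and the following holds.

i) If $\chi<1$, then $\|u(t)-\Gamma_{(1-\chi)t}\|_{L^1}+\|v(t)-\Gamma_{(1-\chi)t}\|_{L^1}\to0$ as $t\to\infty$.

ii) If $\chi=1$, then for all $t\ge4$
\[
\frac{t^{1/4}}C\le\inf_{y\in\Rn}\int|x-y|\,u(t)\le\int|x|\,u(t)\le Ct^{1/4},\qquad \Big|\int u(t)\ln u(t)+\frac n4\ln t\Big|\le C .
\]
Moreover, every sequence $\lambda\to\infty$ has a subsequence along which $\lambda^nu(\lambda y,\lambda^4s)$ converges in $L^1_{loc}((0,\infty);L^1(\Rn))$ to a weak solution of
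\begin{equation}\label{eq:limit}
U_s=-\Delta^2U+\na\cdot\Big(\frac{\Delta U}{U}\na U\Big),\qquad U(0)=\delta_0 .
\end{equation}
\end{theorem}

The range of $\chi$ cannot be enlarged in any dimension:

\begin{theorem}\label{thm:super}
Let $n\ge1$, $\tau>0$ and $\chi>1$.

i) For every global weak solution with data as in \eqref{eq:data} there is $c>0$ such that $\E(t)\ge ct^{1/3}$ for all large $t$.

ii) If $(n-2)\chi<n+2$, then \eqref{eq:CT} has a stationary solution satisfying \eqref{eq:data}.
\end{theorem}

If $\tau=1$, $\chi\le4/n$ and $u_0/v_0$ is bounded, we also obtain global classical solutions (Lemma \ref{lem:class}). In dimensions $n\le3$ the theorems therefore describe smooth solutions on both sides of the threshold. We do not determine for which $\chi$ blow-up occurs, and in general we prove neither smoothness nor uniqueness of entropy solutions.

Our functional is essentially that of \cite{Lankeit}, whose first two terms come from \cite{NSY,Biler}. With the right coefficient it dissipates the square of the cell flux exactly, for every $\tau$. Its gradient term provides the dissipation that survives at $\chi=1$. The sharp rates then follow by playing the entropy against the first moment, an idea of Nash \cite{Nash}. A fourth-order limit of a different, variational Keller--Segel system has been derived in \cite{EPP}.

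Section \ref{sec:sol} introduces the solution concept and an approximate problem, and Section \ref{sec:est} collects estimates. The functional is studied in Section \ref{sec:energy}, where entropy solutions are constructed. Both theorems are proved in Section \ref{sec:proof}.

\section{How to define and approximate solutions}\label{sec:sol}

We abbreviate $\ph=\ln v$, $z=u/v$ and $J=\na u-\chi u\na\ph$, and let
\[
H(w)=\int w\ln w,\quad I(w)=\int\frac{|\na w|^2}w,\quad M(w)=\int|x|w,\quad R(u,v)=\int\Big(u\ln\frac uv-u+v\Big)\ge0 .
\]
For $\chi\le1$ we put $K=2+3\sqrt n$, $a=\frac{\chi\tau}{1+\tau}\in(0,1)$, $b=a/K^2$ and
\begin{align*}
\F&=(1-a)H(u)+aR(u,v)+bI(v),\\
\D&=\D_0+\int\frac{|J|^2}u+(1-\chi)\int u|\na\ph|^2+\int|\Delta\sqrt v|^2 .
\end{align*}

\begin{definition}\label{def:sol}
A \emph{global weak solution} is a pair of weakly continuous maps $u,v\colon[0,\infty)\to L^1(\Rn)$ with $u\ge0$ and $v>0$ a.e.\ which solves \eqref{eq:CT} in the sense of distributions and for which $\na u$, $\na v$ and $u\na\ph$ belong to $L^1(\Rn\times(0,T))$ for all $T>0$. If $\chi\le1$, we call it an \emph{entropy solution} if there are $c>0$ and a set $\T\subset(0,\infty)$ with null complement such that
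\begin{equation}\label{eq:EI}
\F(t)+c\int_s^t\D\le\F(s)<\infty\qquad\text{for all }s\in\T,\ t>s .
\end{equation}
\end{definition}

Since $J$ is integrable, testing with cut-off functions shows that weak solutions satisfy
\begin{equation}\label{eq:mass}
\int u(t)=1,\qquad \int v(t)\le\max\Big\{1,\int v_0\Big\},\qquad M(u(t))\le M(u_0)+\int_0^t\!\!\int|J| .
\end{equation}

As in \cite{LW} we approximate by truncating the production term, but we do so in a way that respects homogeneity. For $k\ge2$ let $\theta_k$ be smooth, with $\theta_k(s)=s$ on $[0,k]$, $0\le\theta_k'\le1$ and $\theta_k\le k+1$. Let $\theta_\infty(s)=s$. We consider
\begin{equation}\label{eq:CTk}
u_t=\na\cdot J,\qquad \tau v_t=\Delta v-v+v\,\theta_k(z),\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{equation}
A solution is called \emph{regular} if it is positive and smooth for $t>0$, if $u,v,\na v$ are continuous up to $t=0$, if $\int u=1$, and if $u$, $v/v_0$, $v_0/v$, $\na\ph$, $\theta_k(z)$ and $\int|x|^2u$ are bounded on bounded time intervals.

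\begin{lemma}\label{lem:approx}
For $\chi>0$ and $2\le k<\infty$, problem \eqref{eq:CTk} has a global regular solution. On $\Rn\times[0,T]$ it satisfies $\ph\ge-C(1+|x|)$ with $C$ independent of $k$ and $\chi$.
\end{lemma}
\begin{proof}
With $L=\|\na v_0/v_0\|_\infty$ we have $v_0(x+y)\le e^{L|y|}v_0(x)$. Hence $v_0$ is bounded, and $h=\Gamma_{t/\tau}*v_0$ is comparable to $v_0$ for $t\le T$. Given a measurable $q$ with $0\le q\le k+1$, let $v$ solve $\tau v_t=\Delta v+(q-1)v$. By comparison, $e^{-t/\tau}h\le v\le e^{kt/\tau}h$, which contains the lower bound for $\ph$. Differentiating Duhamel's formula gives $|\na v|\le C(k,T)v_0$.

The drift in the linear equation $u_t=\na\cdot J$ is thus bounded, and its fundamental solution obeys two-sided Gaussian bounds \cite{Aronson}. This yields a solution $u$ with the required bounds. By local parabolic estimates and uniqueness for the two linear problems, the map $q\mapsto\theta_k(u/v)$ is weak-$*$ continuous on the weak-$*$ compact convex set $\{0\le q\le k+1\}\subset L^\infty(\Rn\times(0,\infty))$. The Schauder--Tychonoff theorem provides a fixed point, and smoothness follows by bootstrapping.
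\end{proof}

In some cases the truncation can be removed at once.

\begin{lemma}\label{lem:class}
If $\tau=1$, $\chi\le4/n$ and $u_0/v_0$ is bounded, then \eqref{eq:CT} has a global regular solution.
\end{lemma}
\begin{proof}
Fix $T>0$, take the solution from Lemma \ref{lem:approx}, and let $Z=z+\frac\chi2|\na\ph|^2$. While $z\le k$, we have
\begin{align*}
z_t&=\Delta z+(2-\chi)\na\ph\cdot\na z-\chi z(\Delta\ph+|\na\ph|^2)+z-z^2,\\
\partial_t|\na\ph|^2&=\Delta|\na\ph|^2-2|D^2\ph|^2+2\na\ph\cdot\na|\na\ph|^2+2\na\ph\cdot\na z,
\end{align*}
and therefore
\[
Z_t-\Delta Z-2\na\ph\cdot\na Z=-\chi\Big|D^2\ph+\frac z2\,{\rm Id}\Big|^2-\Big(1-\frac{n\chi}4\Big)z^2-\chi z|\na\ph|^2+z\le Z .
\]
Choose $\delta\in(0,1)$ with $(1+\chi)|\na\ph|\sqrt\delta\le1$ on $\Rn\times[0,T]$. For $s\le t\le\min\{s+\delta,T\}$, the Gaussian upper bound for $u$ and the inequality $v(t)\ge e^{-1}\Gamma_{t-s}*v(s)$ give $\sup z(t)\le C_0\sup z(s)$ with $C_0=C_0(n)$. If $k\ge C_0e^T\sup Z(0)$, the maximum principle, applied in steps of length $\delta$, thus shows that $z\le k$ and $Z\le e^t\sup Z(0)$ on $[0,T]$. This bound does not depend on $k$, so local parabolic estimates let us pass to the limit $k\to\infty$ along a subsequence.
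\end{proof}

\section{Some estimates and identities}\label{sec:est}

We begin with standard facts about the entropy.

\begin{lemma}\label{lem:H}
Let $w,w_j$ be probability densities with bounded first moments.

i) There is $C=C(n)$ such that $-n\ln\int|x-y|w-C\le H(w)\le\frac n2\ln I(w)+C$ for all $y\in\Rn$.

ii) If $w_j\to w$ weakly as measures, then $H(w)\le\liminf H(w_j)$. If $w_j\to w$ in $L^1$ and $(w_j)$ is bounded in some $L^p$ with $p>1$, then $w_j\ln w_j\to w\ln w$ in $L^1$. The last statement also holds in $\Rn\times(0,T)$.

iii) For nonnegative $f,g\in L^1$ we have $\|f-g\|_{L^1}^2\le2\big(\int f+\int g\big)R(f,g)$.
\end{lemma}
\begin{proof}
The lower bound in i) follows from $R(w,g)\ge0$ for the probability density $g$ proportional to $\exp(-|x-y|/\int|x-y|w)$. The upper bound is the Euclidean logarithmic Sobolev inequality \cite{Carlen}. In ii), the estimate $w(\ln w)_-\le|x|^{1/2}w+e^{-|x|^{1/2}/2}$ controls the tails, and the claims follow from convexity and Vitali's theorem. Part iii) results from $(\sqrt f-\sqrt g)^2\le f\ln\frac fg-f+g$.
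\end{proof}

The next lemma is a whole-space version of \cite[Lemma 3.3]{wkfluid}.

\begin{lemma}\label{lem:Hess}
Let $v\in L^1$ be positive and smooth, with $\na\ph$ bounded and $\K:=\int v|D^2\ph|^2<\infty$. Then
\[
\int v|\na\ph|^4\le(2+\sqrt n)^2\K,\qquad 16\int|\Delta\sqrt v|^2=\int v\,(2\Delta\ph+|\na\ph|^2)^2\le K^2\K .
\]
\end{lemma}
\begin{proof}
Integrating the divergence of the integrable field $v|\na\ph|^2\na\ph$ gives
\[
\int v|\na\ph|^4=-\int v\big(|\na\ph|^2\Delta\ph+2D^2\ph(\na\ph,\na\ph)\big).
\]
Both claims now follow from $|\Delta\ph|\le\sqrt n|D^2\ph|$ and the Cauchy--Schwarz and triangle inequalities.
\end{proof}

Weak solutions solve the heat equation with diffusivity $1-\chi$, up to an error controlled by $\D_0$.

\begin{lemma}\label{lem:weak}
Let $\chi>0$ and let $(u,v)$ be a global weak solution. If $\eta$ is smooth and $\eta_t,\na\eta,\Delta\eta$ are bounded, then
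\begin{equation}\label{eq:weak}
\int u\eta\,\Big|_s^t=\int_s^t\!\!\int u\big(\eta_t+(1-\chi)\Delta\eta\big)+\chi\int_s^t\!\!\int(u-v)(\Delta\eta+\na\ph\cdot\na\eta).
\end{equation}
At almost every time,
\begin{equation}\label{eq:D0}
R(u,v)\le\D_0,\qquad I(v)+\int|u-v|\le C\D_0^{1/2},\qquad \int|u-v||\na\ph|\le C\D_0^{3/4}.
\end{equation}
Moreover, $I(u)\le C\D$ if $\chi<1$, and $I(u)\le C(\D^{1/2}+\D)$ if $\chi=1$.
\end{lemma}
\begin{proof}
We obtain \eqref{eq:weak} from \eqref{eq:mass} and the decomposition
\[
J=(1-\chi)\na u+\chi\na(u-v)-\chi(u-v)\na\ph .
\]
The estimates \eqref{eq:D0} follow from $z\ln z-z+1\le(z-1)^2$, the Cauchy--Schwarz inequality and the bound for $\int v$. Finally, $I(u)\le2\int|J|^2/u+2\chi^2\int u|\na\ph|^2$. For $\chi<1$ this is at most $C\D$. For $\chi=1$ we use $\int u|\na\ph|^2=I(v)+\int(u-v)|\na\ph|^2\le C\D_0^{1/2}+\D_0$.
\end{proof}

\section{The energy functional. Existence of entropy solutions}\label{sec:energy}

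Let $\D^{(k)}$ denote $\D$ with the term $\int(u-v)^2/v$ replaced by $\int(u-v)(\theta_k(z)-1)$.

\begin{lemma}\label{lem:energy}
Let $\chi\in(0,1]$ and $2\le k\le\infty$. Regular solutions of \eqref{eq:CTk} satisfy
\[
\F(t)+c\int_s^t\D^{(k)}\le\F(s)\qquad\text{for }0\le s<t,
\]
where $c>0$ depends only on $n$, $\tau$ and a lower bound for $\chi$. In particular, regular solutions of \eqref{eq:CT} are entropy solutions.
\end{lemma}
\begin{proof}
Write $\theta=\theta_k(z)$. From $\na u=J+\chi u\na\ph$ and $\tau\ph_t=\Delta\ph+|\na\ph|^2+\theta-1$ we obtain
\begin{align*}
\ddt H(u)&=-\int\frac{|J|^2}u-\chi\int J\cdot\na\ph,\\
\ddt\int u\ph&=-\Big(1+\frac1\tau\Big)\int J\cdot\na\ph+\frac{1-\chi}\tau\int u|\na\ph|^2+\frac1\tau\int u(\theta-1),\\
\ddt\int v&=\frac1\tau\int v(\theta-1).
\end{align*}
Since $a(1+\frac1\tau)=\chi$, the mixed terms cancel in the following combination:
\begin{equation}\label{eq:exact}
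\ddt\big((1-a)H(u)+aR(u,v)\big)=-\int\frac{|J|^2}u-\frac{a(1-\chi)}\tau\int u|\na\ph|^2-\frac a\tau\int(u-v)(\theta-1).
\end{equation}
With $g=v(\theta-1)$ we have the pointwise identity
\[
(\tau\partial_t-\Delta)\big(v|\na\ph|^2\big)=-2v|D^2\ph|^2+2\na g\cdot\na\ph-g|\na\ph|^2 .
\]
Integrating it and using Lemma \ref{lem:Hess} and Young's inequality, we find
\begin{equation}\label{eq:I}
\tau\ddt I(v)=-2\K-\int v(\theta-1)(2\Delta\ph+|\na\ph|^2)\le-\K+\frac{K^2}4\int v(\theta-1)^2 .
\end{equation}
As $\theta-1$ lies between $0$ and $z-1$, we have $v(\theta-1)^2\le(u-v)(\theta-1)$. We add $b/\tau$ times \eqref{eq:I} to \eqref{eq:exact} and apply Lemma \ref{lem:Hess} again to obtain the claim.

To justify the integrations by parts, we insert $\zeta^2(x/\rho)$ with a cut-off function $\zeta$. The functions $\na\ph$, $\theta$, $\ph/(1+|x|)$, $\int v$ and $\int u\ln^2u$ are bounded on bounded time intervals. Hence the localized identities for $H(u)$ and $I(v)$ first show, by Young's inequality, that $\int|J|^2/u$ and $\K$ are integrable in time. All cut-off errors then vanish as $\rho\to\infty$.
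\end{proof}

\begin{lemma}\label{lem:exist}
If $\chi\in(0,1]$, then \eqref{eq:CT} has a global entropy solution.
\end{lemma}
\begin{proof}
Let $(u_k,v_k)$ be the solution from Lemma \ref{lem:approx} with $\chi$ replaced by $\chi_k=\chi(1-k^{-1/2})$. Then $1-\chi_k\ge k^{-1/2}$. The quantities $J_k$, $\F_k$ and $\D^{(k)}$ are formed with $\chi_k$. We fix $T>0$, write $\iint$ for integrals over $Q=\Rn\times(0,T)$, and pass to subsequences without comment.

\emph{Bounds.} By \eqref{eq:data}, $\F_k(0)$ is bounded. Since $M(u_k(t))\le M(u_0)+(t\int_0^t\D^{(k)})^{1/2}$, Lemmas \ref{lem:energy} and \ref{lem:H} i) give
\[
\int_0^T\D^{(k)}\le C+C\ln\Big(1+\int_0^T\D^{(k)}\Big).
\]
Thus $\int_0^T\D^{(k)}\le C$, and $H(u_k)$, $R(u_k,v_k)$ and $I(v_k)$ are bounded on $[0,T]$. So is $\int|x|^2u_k$, because the derivative of its square root is at most $(\D^{(k)})^{1/2}$.

On $E_k=\{z_k>k\}$ we have $(u_k-v_k)(\theta_k-1)\ge\frac{k-1}2u_k$. Together with $\iint u_k|\na\ph_k|^2\le Ck^{1/2}$, this shows that
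\begin{equation}\label{eq:Ek}
\iint_{E_k}u_k\le\frac Ck,\qquad \iint_{E_k}u_k|\na\ph_k|\le Ck^{-1/4}.
\end{equation}
Outside $E_k$ the truncation is inactive. As in Lemma \ref{lem:weak}, we therefore have
\begin{equation}\label{eq:offEk}
\iint_{Q\setminus E_k}u_k|\na\ph_k|^2\le C .
\end{equation}

\emph{Convergence.} By \eqref{eq:Ek} and \eqref{eq:offEk}, both $J_k$ and $\na u_k$ are bounded in $L^1(Q)$. The Aubin--Lions lemma \cite{Simon} and the moment bound give $u_k\to u$ in $L^1(Q)$ and a.e. The Gagliardo--Nirenberg inequality bounds $u_k$ in $L^{1+1/n}(Q)$. Since $u_k$ is $\frac12$-H\"older continuous in time with respect to $W$, uniformly in $k$, the entropy bound also yields $u_k(t)\rightharpoonup u(t)$ in $L^1$ for every $t$, with a weakly continuous limit.

By \eqref{eq:Ek}, $v_k\theta_k(z_k)\to u$ in $L^1(Q)$. Duhamel's formula gives $v_k\to v$ in $C^0([0,T];L^1)$, where $v>0$ solves the second equation of \eqref{eq:CT}. Then $\sqrt{v_k}\to\sqrt v$ in $L^2(Q)$. As $\Delta\sqrt{v_k}$ is bounded in $L^2(Q)$, interpolation shows that $\na\sqrt{v_k}\to\na\sqrt v$ in $L^2(Q)$ and a.e. Now \eqref{eq:Ek}, \eqref{eq:offEk} and Vitali's theorem imply $u_k\na\ph_k\to u\na\ph$ in $L^1(Q)$. Moreover, $J_k/\sqrt{u_k}$ converges weakly in $L^2(Q)$, so that $J_k\rightharpoonup J$ in $L^1(Q)$. Hence $(u,v)$ is a weak solution.

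\emph{Entropy inequality.} We have $I(v_k)\to I(v)$ in $L^1(0,T)$, and $u_k\ln u_k\to u\ln u$ in $L^1(Q)$ by Lemma \ref{lem:H} ii). By Lemma \ref{lem:approx},
\[
|u_k\ph_k|\le u_k(\ln u_k)_++v_k+C(1+|x|)u_k,
\]
and the right-hand side converges in $L^1(Q)$. So $u_k\ph_k\to u\ph$ in $L^1(Q)$, and consequently $\F_k(s)\to\F(s)$ for a.e.\ $s$. By weak lower semicontinuity and Fatou's lemma, $\F(t)\le\liminf\F_k(t)$ for every $t$, and $\int_s^t\D\le\liminf\int_s^t\D^{(k)}$. This proves \eqref{eq:EI}, and a diagonal argument in $T$ completes the proof.
\end{proof}

\section{Spreading rates. Proof of the theorems}\label{sec:proof}

In the following five lemmas, $\chi\le1$ and $(u,v)$ is an arbitrary entropy solution. We put
\[
\kappa=1-\chi,\qquad \G=\frac\F{1-a}\ge H(u),\qquad \beta=\begin{cases}\frac12&\text{if }\chi<1,\\ \frac14&\text{if }\chi=1,\end{cases}
\]
and write $M(t)=M(u(t))$. First, the entropy must decrease at least at the expected rate.

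\begin{lemma}\label{lem:upper}
We have $\G(t)\le-n\beta\ln t+C$ for all $t\ge3$.
\end{lemma}
\begin{proof}
Fix $s_0\in\T\cap(0,1)$. We claim that $e^{\G/(n\beta)}\le C\D$ a.e.\ in $(s_0,\infty)$. Where $\D\le1$, Lemma \ref{lem:weak} gives $I(u)\le C\D^{2\beta}$ and $R(u,v)+I(v)\le C$, so the claim follows from Lemma \ref{lem:H} i). Where $\D>1$, it follows from $\G\le\G(s_0)$.

On $\T$ the function $\G$ agrees with a nonincreasing function $g$, and \eqref{eq:EI} gives $g'\le-c\D$ a.e. Hence the nondecreasing function $e^{-g/(n\beta)}$ has derivative at least $c'>0$ a.e.\ in $(s_0,\infty)$. It is therefore at least $c'(s-s_0)$ at time $s$. Since $\G(t)\le\G(s)$ for $s\in\T\cap(t-1,t)$, the lemma follows.
\end{proof}

Second, a deviation from linear diffusion costs dissipation.

\begin{lemma}\label{lem:step}
For $0<s<t$ we have
\[
W\big(u(t),\Gamma_{\kappa(t-s)}*u(s)\big)\le Ct^{1/4}\Big(1+\int_s^t\D\Big).
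\]
\end{lemma}
\begin{proof}
Given $\eta_0$ with $\operatorname{Lip}\eta_0\le1$, let $\eta(\sigma)=\Gamma_{\kappa(t-\sigma)+\sqrt t}*\eta_0$. Then $\eta_\sigma+\kappa\Delta\eta=0$, $|\na\eta|\le1$ and $|\Delta\eta|\le Ct^{-1/4}$. The additional convolution with $\Gamma_{\sqrt t}$ changes $\eta$ by at most $Ct^{1/4}$. By \eqref{eq:weak} and \eqref{eq:D0},
\[
\Big|\int\eta_0\big(u(t)-\Gamma_{\kappa(t-s)}*u(s)\big)\Big|\le Ct^{1/4}+C\int_s^t\big(t^{-1/4}\D^{1/2}+\D^{3/4}\big),
\]
and H\"older's inequality concludes the proof.
\end{proof}

The available dissipation is only logarithmic in the moment, and this closes the estimates.

\begin{lemma}\label{lem:Nash}
For all $t\ge4$,
\[
\int_t^{2t}\D\le C,\qquad \frac{t^\beta}C\le\inf_y\int|x-y|u(t)\le M(t)\le Ct^\beta,\qquad |H(u(t))+n\beta\ln t|\le C,
\]
and \eqref{eq:W} holds.
\end{lemma}
\begin{proof}
Let $\mu(t)=t^{-\beta}M(t)$ and choose $s\in\T\cap(t-1,t)$. By \eqref{eq:EI} and Lemmas \ref{lem:upper} and \ref{lem:H} i),
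\begin{equation}\label{eq:Dlog}
\int_t^{2t}\D\le C\big(\G(s)-\G(2t)\big)\le C+C\big(\ln\mu(2t)\big)_+ .
\end{equation}
Lemma \ref{lem:step} gives $M(2t)\le M(t)+C\sqrt{\kappa t}+Ct^{1/4}(1+\int_t^{2t}\D)$. In both cases $\chi<1$ and $\chi=1$ it follows that
\[
\mu(2t)\le2^{-\beta}\mu(t)+C+C\big(\ln\mu(2t)\big)_+ .
\]
Absorbing the logarithm, we get $\mu(2t)\le2^{-\beta/2}\mu(t)+C$. As $\mu$ is bounded on $[4,8]$, it is bounded on $[4,\infty)$. Now \eqref{eq:Dlog} gives the first assertion, and with it $\E(t)\le C\ln t$. The remaining two-sided bounds follow from Lemmas \ref{lem:upper} and \ref{lem:H} i).

For the first part of \eqref{eq:W}, let $t_j=2^{-j}t$ and choose $N$ with $t_N\in[4,8)$. Convolution with $\Gamma_s$ does not increase $W$, so Lemma \ref{lem:step} yields
\[
W(u(t),\Gamma_{\kappa t})\le C\sum_{j<N}t_j^{1/4}+W(u(t_N),\Gamma_{\kappa t_N})\le Ct^{1/4}.\qedhere
\]
\end{proof}

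\begin{lemma}\label{lem:CLT}
If $\chi<1$, then $u(t)-\Gamma_{\kappa t}\to0$ and $u(t)-v(t)\to0$ in $L^1$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $U_\lambda(y,s)=\lambda^nu(\lambda y,\lambda^2s)$. By \eqref{eq:W}, $W(U_\lambda(s),\Gamma_{\kappa s})\le C\lambda^{-1/2}$ for $s\in[\frac12,1]$ and large $\lambda$. Fix $\delta\in(0,\frac12)$. By Lemma \ref{lem:Nash} there is $s_\lambda\in(1-\delta,1)$ with $\lambda^2s_\lambda\in\T$ and $\D(\lambda^2s_\lambda)\le C/(\delta\lambda^2)$. By Lemma \ref{lem:weak}, $R(u,v)$ and $I(v)$ tend to zero at these times, and $I(U_\lambda(s_\lambda))\le C/\delta$.

Along any sequence $\lambda\to\infty$ with $s_\lambda\to s$, the Rellich and Sobolev embeddings, applied to $\sqrt{U_\lambda(s_\lambda)}$, and Lemma \ref{lem:H} ii) therefore give
\[
H(U_\lambda(s_\lambda))\to H(\Gamma_{\kappa s})=H(\Gamma_\kappa)-\frac n2\ln s .
\]
We use $\G(\lambda^2)\le\G(\lambda^2s_\lambda)$ and $H(U_\lambda(s))=H(u(\lambda^2s))+n\ln\lambda$, and then let $\delta\to0$. This gives
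\[
\limsup_{\lambda\to\infty}\Big(H(U_\lambda(1))+\frac a{1-a}R\big(u(\lambda^2),v(\lambda^2)\big)\Big)\le H(\Gamma_\kappa).
\]
By lower semicontinuity, it follows that $H(U_\lambda(1))\to H(\Gamma_\kappa)$ and $R(u(t),v(t))\to0$. The functions $P_\lambda=\frac12(U_\lambda(1)+\Gamma_\kappa)$ also converge weakly to $\Gamma_\kappa$, so that
\[
0\le R(U_\lambda(1),P_\lambda)+R(\Gamma_\kappa,P_\lambda)=H(U_\lambda(1))+H(\Gamma_\kappa)-2H(P_\lambda)\le o(1).
\]
Lemma \ref{lem:H} iii) yields both claims.
\end{proof}

We call a family of probability densities $U(s)$ a weak solution of \eqref{eq:limit} if the following holds. The functions $\na\sqrt U$ and $\Delta U/\sqrt U$ belong to $L^2_{loc}((0,\infty);L^2)$, with $\Delta U=0$ a.e.\ on $\{U=0\}$ and quotients set to zero there. The equation holds in the sense of distributions. Finally, $M(U(s))\to0$ as $s\to0$ outside a null set.

\begin{lemma}\label{lem:limit}
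If $\chi=1$, then every sequence $\lambda\to\infty$ has a subsequence along which $U_\lambda(y,s)=\lambda^nu(\lambda y,\lambda^4s)$ converges in $L^1_{loc}((0,\infty);L^1)$ to a weak solution of \eqref{eq:limit}.
\end{lemma}
\begin{proof}
Define $V_\lambda$ in the same way and let $\omega_\lambda=\lambda^2(U_\lambda-V_\lambda)/\sqrt{V_\lambda}$. Then \eqref{eq:weak} and the second equation of \eqref{eq:CT} become
\begin{equation}\label{eq:resc}
\partial_sU_\lambda=\Delta\big(\omega_\lambda\sqrt{V_\lambda}\big)-2\na\cdot\big(\omega_\lambda\na\sqrt{V_\lambda}\big),\qquad \tau\lambda^{-2}\partial_sV_\lambda=\Delta V_\lambda+\omega_\lambda\sqrt{V_\lambda}.
\end{equation}
Let $S\subset(0,\infty)$ be a compact interval. By Lemma \ref{lem:Nash}, $\lambda^4\int_S\D(\lambda^4s)\,ds\le C$ and $M(U_\lambda(s))\le Cs^{1/4}$ for large $\lambda$. Together with Lemma \ref{lem:weak}, this bounds $\omega_\lambda$, $\Delta\sqrt{V_\lambda}$, $\na\sqrt{V_\lambda}$ and $\na\sqrt{U_\lambda}$ in $L^2(\Rn\times S)$.

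By \eqref{eq:resc} and the Aubin--Lions lemma, a subsequence satisfies $U_\lambda\to U$ in $L^1(\Rn\times S)$ and $\omega_\lambda\rightharpoonup\omega$ in $L^2(\Rn\times S)$, for all such $S$. Since $U_\lambda-V_\lambda=\lambda^{-2}\omega_\lambda\sqrt{V_\lambda}\to0$ in $L^1$, we have $\sqrt{V_\lambda}\to\sqrt U$ in $L^2$. By interpolation, also $\na\sqrt{V_\lambda}\to\na\sqrt U$ in $L^2$.

We can thus pass to the limit in \eqref{eq:resc}. The second equation gives $\omega\sqrt U=-\Delta U$. As $\na\sqrt U=0$ a.e.\ on $\{U=0\}$, the first one gives the equation in \eqref{eq:limit}. The initial condition follows from $M(U(s))\le Cs^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Lemma \ref{lem:exist}. Lemma \ref{lem:Nash} gives \eqref{eq:W} and the estimates in ii). Part i) is Lemma \ref{lem:CLT}, and the last claim is Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
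i) For $t>1$ and $\sigma\in[1,t]$ let $\eta(x,\sigma)=e^{(1-\chi)\sigma/t}\cos(x_1/\sqrt t)$. Then $\eta_\sigma+(1-\chi)\Delta\eta=0$, $|\na\eta|\le t^{-1/2}$ and $|\Delta\eta|\le t^{-1}$. We have $\int u(t)\eta(t)\le e^{1-\chi}<1$, whereas $\int u(1)\eta(1)\to1$ as $t\to\infty$. By \eqref{eq:weak}, \eqref{eq:D0} and H\"older's inequality,
\[
1-e^{1-\chi}-o(1)\le C\Big(\frac{\E(t)}t\Big)^{1/2}+C\Big(\frac{\E(t)}{t^{1/3}}\Big)^{3/4},
\]
which implies the claim.

ii) If $\chi>1$ and $(n-2)\chi<n+2$, the equation $\Delta w-w+w^\chi=0$ has a positive, exponentially decaying solution in $\Rn$. For $n\ge2$ see \cite{Strauss}, and for $n=1$ it is a power of a hyperbolic secant. By the Harnack inequality and interior gradient estimates, $\na w/w$ is bounded. The pair $(u,v)=(w^\chi,w)/\int w^\chi$ satisfies $J=0$ and $\Delta v-v+u=0$.
\end{proof}

\begin{remark}
Equation \eqref{eq:limit} does not depend on $\tau$. Writing it as $U_s=-\na\cdot\big(U\na(\Delta U/U)\big)$, one checks that it has the explicit solution $U(s)=\Gamma_{\sqrt{2s}}$. We expect this to be the only limit in Theorem \ref{thm:main} ii), but we have not proved it. It also remains open whether for $\chi>1$ every solution keeps a positive fraction of its mass in a ball of fixed radius.
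\end{remark}

\end{document}
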